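\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newenvironment{remk}[1]{\par\smallskip\noindent\emph{#1.}}{\par\smallskip}
\newcommand{\step}[1]{\par\smallskip\emph{#1.}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Exotic Baker domains on hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30D05 (primary), 37F10, 30D40, 30E10 (secondary)}

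\begin{document}

\begin{abstract}
Let $X$ be a compact Riemann surface of genus at least $2$, and let $W\subsetneq X$ be a finitely connected domain. We show that a set $K$ is the $\omega$-limit set of an invariant Baker domain of an Ahlfors islands map $g:W\to X$ if and only if $\partial W$ has no isolated points and $K$ is the accumulation set of a curve converging to a prime end of $W$. Together with a theorem of Rempe and Rippon, this determines the possible limit sets for finitely connected domains in every genus. The criterion extends to isolated complementary components of countably connected domains. We show that at non-isolated components there is no topological criterion.
\end{abstract}

\maketitle

\section{Introduction}

Epstein's \emph{Ahlfors islands maps} are holomorphic maps $g:W\to X$, defined on an open subset of a compact Riemann surface, to which the basic theory of Fatou and Julia applies; see \cite{E,RR,ABF}. A \emph{Baker domain} of $g$ is a Fatou component $U$ in which the iterates tend to $\partial W$. In this article, Baker domains are always invariant. All orbits in $U$ have the same accumulation set $\omega(U)\subset\partial W$, and $U$ is called \emph{exotic} if this set has more than one point.

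The first exotic Baker domain was found by Oudkerk \cite{O}, in answer to a question of Epstein. Rempe and Rippon then asked which sets $K$ occur as $\omega(U)$ when the domain $W$ is prescribed. They proved \cite[Theorem~1.1]{RR} that, if $X$ is the sphere or a torus, the accumulation set of every injective curve tending to $\partial W$ occurs. Their maps are built with Arakelian's theorem, and the islands come from a failure of normality, which is impossible when $X$ is hyperbolic. In that case they obtain a map only on some subdomain $W'\subsetneq W$, which is produced by the construction and cannot be prescribed \cite[Theorem~1.6]{RR}.

As far as we know, the question has remained open in genus at least $2$. The later work that we know of concerns either the plane, such as the control of escape rates in \cite{H}, or the existence of finite-type maps from certain domains to hyperbolic surfaces; see \cite[Section~16]{B} and the discussion in \cite{BR}. We answer the question for all domains that are \emph{finitely connected}, meaning that $X\setminus W$ has finitely many components.

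\begin{thm}[Limit sets of Baker domains]\label{thm:main}
Let $X$ be a compact Riemann surface of genus at least $2$, let $W\subsetneq X$ be a finitely connected domain, and let $K\subset\partial W$. The following are equivalent.
\begin{enumerate}
\item[(a)] Some Ahlfors islands map $g:W\to X$ has a Baker domain $U$ with $\omega(U)=K$.
\item[(b)] $\partial W$ has no isolated points, and $K$ is the accumulation set of a curve in $W$ that converges to a prime end.
\end{enumerate}
\end{thm}

\begin{remk}{Remark 1}
No regularity of $\partial W$ is assumed, and the curve may approach the prime end arbitrarily tangentially. The condition that it converges to a prime end is a real restriction: the boundary of a round disk is the accumulation set of a spiral, but does not satisfy (b). So the theorem of Rempe and Rippon fails in higher genus even for a disk.
\end{remk}
\begin{remk}{Remark 2}
In \cite{RR}, the given curve is also contained in $U$. We do not claim this. Our orbits follow a different curve with the same accumulation set.
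\end{remk}

In genus at most $1$, exotic Baker domains exist on domains with locally connected boundary \cite{RR}. Since such domains are finitely connected, the following shows that this never happens in higher genus.

\begin{cor}[Exotic Baker domains]\label{cor:exotic}
Let $X$ and $W$ be as in Theorem~\ref{thm:main}. Some Ahlfors islands map $g:W\to X$ has an exotic Baker domain if and only if $\partial W$ has no isolated points and is not locally connected.
\end{cor}

Our construction applies to many infinitely connected domains. Let us call $W$ \emph{admissible} if $\partial W$ has no isolated points and at most countably many components of $X\setminus W$ are single points. A prime end is \emph{free} if no other part of the boundary accumulates at it; see Definition~\ref{defn:chart}.

\begin{thm}[Infinitely connected domains]\label{thm:general}
Let $X$ be a compact Riemann surface of genus at least $2$, and let $W\subsetneq X$ be an admissible domain.
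\begin{enumerate}
\item[(a)] There is an Ahlfors islands map $g:W\to X$.
\item[(b)] If $K$ is the accumulation set of a curve that converges to a free prime end, then $g$ can be chosen to have a Baker domain $U$ with $\omega(U)=K$.
\item[(c)] Conversely, if $U$ is a Baker domain of an Ahlfors islands map $W\to X$ and $\omega(U)$ lies in an isolated component of $X\setminus W$, then $\omega(U)$ is the accumulation set of such a curve.
\end{enumerate}
\end{thm}

As noted in \cite{RR}, an isolated boundary point is a removable singularity for maps into $X$, and hence rules out Ahlfors islands maps. So, by (a), a countably connected domain supports an Ahlfors islands map into $X$ exactly when its boundary has no isolated points.

The criteria of Theorem~\ref{thm:main} and of \cite{RR} are invariant under homeomorphisms of $X$. One would like such a criterion for all domains, but there is none.

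\begin{thm}[No topological criterion]\label{thm:example}
On every compact Riemann surface $X$ of genus at least $2$, there are countably connected admissible domains $W_1,W_2$, a point $p$, and a homeomorphism of $X$ that fixes $p$ and maps $W_2$ onto $W_1$, with the following property. The set $\{p\}$ is the $\omega$-limit set of a Baker domain of some Ahlfors islands map $W_1\to X$, but of no Ahlfors islands map $W_2\to X$.
\end{thm}

We do not determine the limit sets in non-isolated components, nor those of Baker domains of higher period.

As in \cite{RR}, we approximate a model map up to an error controlled by a holomorphic weight. However, we can use only bounded functions, so the model cannot be placed on an arbitrarily thin strip. Instead, it is the time-$\tau$ map of an explicit vector field, one of whose trajectories makes infinitely many excursions of prescribed depth towards the boundary (Lemma~\ref{lem:flow}). At the tip of each excursion the trajectory passes between two nearby zeros of the field, as in parabolic implosion \cite{D}. The islands are inserted afterwards, one at a time. For this we localize bounded functions that tend to zero pointwise, a device familiar from the theory of uniform algebras; compare \cite{GG}.

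\section{Definitions and preliminaries}

\subsection*{Basic notation}
The unit disk and the right half plane are denoted by $\D$ and $\HH$. Throughout, $X=\D/\Gamma$ is compact, $\pi:\D\to X$ is the projection, and $W\subsetneq X$ is a domain. Hyperbolic metrics have curvature $-1$, and $\dist_Y$ is hyperbolic distance in $Y$. The letters $c$ and $C$ denote positive constants that may change from line to line. We often use the following fact \cite[Theorem~3.4]{M}:
\begin{equation}\label{eq:shrink}
\text{if $z_j\to\partial W$ and $\dist_W(z_j,z_j')$ is bounded, then $\dist_X(z_j,z_j')\to0$.}
\end{equation}

For $z\in\HH$, set $N(z):=\exp\dist_\HH(1,z)$; then $\re z\le|z|\le N(z)$. Let $\varphi:\HH\to X$ be holomorphic and injective, let $\tilde\varphi:\HH\to\D$ be a lift, and put $\varphi^\sharp:=2|\tilde\varphi'|/(1-|\tilde\varphi|^2)$. The theorems of Koebe and Pick give
\begin{equation}\label{eq:koebe}
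c\,N(z)^{-2}\le\varphi^\sharp(z)\re z\le1 .
\end{equation}
Moreover, $\iint(\varphi^\sharp)^2\le\operatorname{area}(X)<\infty$. We use the \emph{length--area principle} in the following form: some semicircle $\{|z|=r\}\cap\HH$ with $\rho<r<2\rho$ has an image of length at most $C\bigl(\operatorname{area}\varphi(\{\rho<|z|<2\rho\})\bigr)^{1/2}$. See \cite{P} for this and for the other classical facts about boundary behavior that we need.

\subsection*{Ahlfors islands maps and Baker domains}
A \emph{boundary neighborhood} of $W$ is a component of $V\cap W$, where $V\subset X$ is a domain that meets $\partial W$. A \emph{simple island} of $g:W\to X$ over a Jordan domain $Y\subset X$ is a domain that $g$ maps conformally onto $Y$. We say that $g$ is an \emph{Ahlfors islands map} if there is a number $k$ such that, given $k$ Jordan domains with disjoint closures, each boundary neighborhood contains a simple island over one of them. All the maps we construct have $k=1$.

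Since $X$ is hyperbolic, any open set on which all iterates of $g$ are defined lies in the Fatou set. If $U$ is a Baker domain, then iterating an arc from some $z\in U$ to $g(z)$ gives an \emph{invariant curve} $\alpha:[0,\infty)\to U$, with $\alpha(t+1)=g(\alpha(t))$. It tends to $\partial W$, and its accumulation set is $\omega(U)$; see \cite[Section~2]{RR}. By Pick's theorem, $\dist_W(\alpha(t),g(\alpha(t)))$ is bounded. Hence
\begin{equation}\label{eq:steps}
\dist_X\bigl(\alpha(t),g(\alpha(t))\bigr)\to0\quad\text{as }t\to\infty .
\end{equation}

\subsection*{Prime ends}
\begin{defn}[Free prime ends]\label{defn:chart}
A \emph{boundary chart} is an injective holomorphic map $\varphi:\HH\to W$ such that $\varphi(z)\to\partial W$ as $z\to\infty$, and as $z\to ix$ for every real $x$ with $|x|>1$. A curve $\gamma$ \emph{converges to a free prime end} if, for some boundary chart, $\gamma(t)=\varphi(\beta(t))$ for large $t$, where $\beta(t)\to\infty$.
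\end{defn}

Let $D\subset\HH$ be a small half-disk about one of these points $ix$, or a set $\{|z|>R\}\cap\HH$ with $R>1$. Then the boundary of $\varphi(D)$ in $W$ is the image of the semicircle bounding $D$.

If $Q\subset X$ is a nondegenerate continuum, then $H_1(X\setminus Q)$ has finite rank by duality. No end of $X\setminus Q$ is a puncture, as the inclusion into $X$ would extend holomorphically across it and $Q$ would have an isolated point. So each component of $X\setminus Q$ is conformally the interior of a compact bordered surface. If $Q$ is an isolated component of $X\setminus W$, then small half-disks about points of the border lie in $W$ and provide boundary charts. In particular, if $W$ is finitely connected and $\partial W$ has no isolated points, then $W$ is the interior of a compact bordered surface. The points of the border are the \emph{prime ends} of $W$, and all of them are free.

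\subsection*{Maps as sections of a vector bundle}
In order to perturb maps into $X$ additively, we use a twist of the flat bundle that uniformizes $X$ (compare \cite{G}). Let an element $z\mapsto(az+b)/(cz+d)$ of $\Gamma$ act on $\D\times\C^2$ by
\[ (z,\xi_1,\xi_2)\mapsto\Bigl(\frac{az+b}{cz+d},\ \frac{a\xi_1+b\xi_2}{cz+d},\ \frac{c\xi_1+d\xi_2}{cz+d}\Bigr). \]
The quotient is a holomorphic vector bundle $E$ over $X$. The following objects are invariant under $\Gamma$, and so descend to $E$:
\begin{itemize}
\item the open set $P:=\{|\xi_1|<|\xi_2|\}$ and the holomorphic map $\Pi:P\to X$ given by $\Pi(z,\xi):=\pi(\xi_1/\xi_2)$;
\item the section $s_0(z):=(z,1)$, for which $\Pi\circ s_0=\operatorname{id}$;
\item the norm $\|\xi\|:=(|\xi_1-z\xi_2|+|\xi_2-\bar z\xi_1|)/(1-|z|^2)$.
\end{itemize}
If $\|\xi-s_0(z)\|<1$, then $|\xi_1-z\xi_2|<|\xi_2-\bar z\xi_1|$, and hence $\xi\in P$. By compactness, $\Pi$ is uniformly Lipschitz on the fibers of $\{\|\xi-s_0\|\le3/4\}$. Note also that $\|(\xi_1,0)\|\le2|\xi_1|/(1-|z|^2)$.

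\subsection*{Bounded solutions of the $\db$-equation}
Norms of forms are taken with respect to the metric of $X$. If $W$ is admissible, then $X\setminus W$ is uncountable, and so contains a nondegenerate continuum.

\begin{lem}[Bounded solutions]\label{lem:dbar}
Let $F$ be a normed holomorphic vector bundle over $X$, and suppose that $X\setminus W$ contains a nondegenerate continuum. Then, for every bounded smooth $F$-valued $(0,1)$-form $\mu$ on $W$, there is a smooth section $u$ over $W$ with $\db u=\mu$ and $\sup\|u\|\le C\|\mu\|_{L^4(W)}$. Here $C$ does not depend on $\mu$.
\end{lem}
\begin{proof}
On $X$, the operator $\db$ from $W^{1,4}$ to $L^4$ is Fredholm. By Serre duality, its range is the annihilator of the holomorphic $F^*$-valued $1$-forms. Since $W^{1,4}$ embeds in $C^0$, it suffices to show that the cokernel is spanned by forms whose restrictions to $W$ are $\db$ of bounded sections.

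Take a nondegenerate continuum $Q\subset X\setminus W$ inside a coordinate disk $\Delta$ over which $F$ is trivial. Let $\chi$ be a cut-off function supported in $\Delta$ and equal to $1$ on a disk containing $Q$. Let $\Theta$ map the unbounded component of $\C\setminus Q$ conformally onto $\{|\Theta|>1\}$. For $j\ge1$ set $f_j:=\Theta^{-j}$ there, and $f_j:=0$ on the other components. For a constant vector $e$, the form $f_je\,\db\chi$ is smooth on $X$ and equals $\db(\chi f_je)$ on $W$.

Suppose that a holomorphic form $\nu$ annihilates all these forms. By Stokes' theorem, $\oint\Theta^{-j}\nu(e)=0$ around $Q$ for all $j\ge1$. So the Laurent series of $\nu(e)/d\Theta$ contains only negative powers of $\Theta$. Thus $\nu(e)$ extends from $\Delta$ to a form on the sphere with at most one simple pole, and must vanish. Hence $\nu=0$, as required.
\end{proof}

\section{Islands}

A \emph{site} is a simply-connected component of $\Delta\cap W$, where $\Delta\subset X$ is a disk centered on $\partial W$ whose radius is less than the injectivity radius of $X$. Every site is a boundary neighborhood.

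\begin{lem}[Existence of sites]\label{lem:sites}
Let $W$ be admissible, let $\Omega$ be a boundary neighborhood, and let $F\subset X$ be finite. Then there is $q\in\partial W\setminus F$ such that, for every sufficiently small disk $\Delta$ centered at $q$, some component of $\Delta\cap W$ is a site contained in $\Omega$.
\end{lem}
\begin{proof}
Let $\Omega$ be a component of $V\cap W$. The set $B:=\partial\Omega\cap V$ is a nonempty, locally compact subset of $\partial W$. It has no isolated points, since these would be isolated in $\partial W$. The union $Q_m$ of all components of $X\setminus W$ of diameter at least $1/m$ is closed, and the sets $Q_m$ cover all but countably many points of $B$. By Baire's theorem, there are $m$ and $q\in B\setminus F$ such that $B\cap\Delta\subset Q_m$ for every small disk $\Delta\subset V$ about $q$. We may assume that $\Delta$ has diameter less than $1/m$.

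Let $O$ be a component of $\Delta\cap W$ that meets $\Omega$; then $O\subset\Omega$. If $O$ were not simply-connected, then a Jordan curve in $O$ would surround a point of $B\cap\Delta$. It would therefore surround a continuum of diameter at least $1/m$, which is impossible.
\end{proof}

\begin{prop}[Inserting islands]\label{prop:islands}
Let $W$ be admissible, let $A\subset W$, and let $S$ be a bounded holomorphic function on $W$. Suppose that every boundary neighborhood contains a site that is disjoint from $A$ and on which $1/S$ is bounded. Let $s$ be a holomorphic section of $E$ over $W$ with values in a compact subset of $P$.

Then there is a holomorphic section $s':W\to P$ such that $\|s'-s\|\le|S|$ on $A$, and such that $g:=\Pi\circ s'$ has a simple island over every Jordan domain in every boundary neighborhood.
\end{prop}
\begin{proof}
Using a countable basis of disks, choose boundary neighborhoods $\Omega_1,\Omega_2,\dots$ such that every boundary neighborhood contains $\Omega_k$ for infinitely many $k$. Starting with $s^{(0)}:=s$, we construct holomorphic sections $s^{(k)}$, each with values in a compact subset of $P$.

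Given $s^{(k-1)}$, take a site $O\subset\Omega_k$ as in the hypothesis, and trivialize $E$ by lifting the corresponding disk $\Delta$ to $\D$. On $O$ we have $s^{(k-1)}=(at,t)$, where $\sup|a|<1$ and both $t$ and $1/t$ are bounded. Fix $\rho<1$ with $\rho>\sup|a|$ and $\rho^3>1-1/k$. Consider the function $\lambda(\zeta):=((1-\zeta)/2)^\delta$ on $\D$, where $\delta>0$ is so small that
\[ \rho(1+2\delta)<1\qquad\text{and}\qquad|1-\lambda(\zeta)|<(\rho^2-\rho^3)/2\quad\text{for }|\zeta|\le\rho . \]

Choose $q\in\partial O\cap\Delta$, a cut-off function $0\le\chi\le1$ with compact support in $\Delta$ that equals $1$ near $q$, and points $z_j\in O$ tending to $q$. Let $b_j:O\to\D$ be the conformal isomorphism that vanishes at $z_j$ and is positive at a fixed base point. Then $b_j\to1$ locally uniformly, and the compact disks $B_j:=\{|b_j|\le\rho\}$ shrink to $q$. Set
\[ a_j:=\bigl(1-\chi\lambda(b_j)\bigr)a+\chi\lambda(b_j)\,\rho b_j . \]
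Since $|\lambda|\le1$ and $|\arg\lambda|\le2\delta$, we have $|1-\chi\lambda|+|\chi\lambda|\le1+2\delta$. Thus $|a_j|\le\rho(1+2\delta)$. For large $j$, we also have
\begin{equation}\label{eq:rouche}
\max_{B_j}|a_j-\rho b_j|\le2\max_{|\zeta|\le\rho}|1-\lambda(\zeta)|<\rho^2-\rho^3 .
\end{equation}

Define $e_j:=((a_j-a)t,0)$ on $O$ and $e_j:=0$ elsewhere in $W$. These sections are smooth and tend to zero locally uniformly. The forms $\db e_j/S$ are uniformly bounded and tend to zero pointwise. By Lemma~\ref{lem:dbar}, there are solutions of $\db u_j=\db e_j/S$ with $\sup\|u_j\|\to0$. We put
\[ s^{(k)}:=s^{(k-1)}+e_j-Su_j \]
for a large $j$. This section is holomorphic and takes values in a compact subset of $P$. It satisfies $\|s^{(k)}-s^{(k-1)}\|\le2^{-k}|S|$ on $A$, and the quotient of its coordinates differs from $\rho b_j$ by less than $\rho^2-\rho^3$ on $B_j$. Moreover, it is as close as we wish to $s^{(k-1)}$ on any given compact set.

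Hence we can arrange that the $s^{(k)}$ converge locally uniformly to a section $s':W\to P$ which still satisfies each of these strict inequalities. By Rouch\'e's theorem, a lift of $g$ then maps a subdomain of $\Omega_k$ conformally onto $\{|z|<1-1/k\}$. Every Jordan domain in $X$ has a lift that lies in this disk for all large $k$, which completes the proof.
\end{proof}

Taking $A=\emptyset$, $S=1$ and $s=s_0$, we obtain Theorem~\ref{thm:general}(a).

\section{Baker domains}

The following lemma provides the model dynamics. It is proved in Section~\ref{sec:flow}.

\begin{lem}[A flow with excursions]\label{lem:flow}
There is a constant $\Lambda\ge16$ with the following property. Let $p_1,p_2,\ldots\in\HH$, set $r_0:=1$ and $r_n:=|p_n|$, and suppose that $\Lambda\le r_n/r_{n-1}\le\Lambda^2$ for all $n\ge1$. Let $T$ be the union of $[1,\infty)$ and the arcs of $\{|z|=r_n\}\cap\HH$ that join $r_n$ to $p_n$. Put $x_n:=r_n$ if $\im p_n\ge0$ and $x_n:=-r_n$ otherwise, and define
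\[ G(z):=\sum_{n\ge1}r_n^{3/2}\Bigl(\frac1{z-ix_n}+\frac1{ix_n}\Bigr),\quad H:=\re G,\quad M(z):=\frac{H(z)}{\re z}=\sum_{n\ge1}\frac{r_n^{3/2}}{|z-ix_n|^2}. \]
Then there are a holomorphic function $v$ on $\HH$, a solution $\sigma:[0,\infty)\to\HH$ of $\sigma'=v(\sigma)$, and a constant $C$ such that:
\begin{enumerate}
\item[(a)] $|v|\le C/M$ on $\HH$;
\item[(b)] $\sigma(t)\to\infty$, every point of $\sigma$ is within hyperbolic distance $C$ of $T$, and every $p_n$ is within hyperbolic distance $C$ of $\sigma$;
\item[(c)] $N\le CH^2$ and $1/|v|\le CH^3$ along $\sigma$;
\item[(d)] $\int_0^\infty\exp(-H(\sigma(t))/2)\,dt<\infty$.
\end{enumerate}
\end{lem}

Note that $|G'|\le M$, and that $H(\sigma(t))\to\infty$ by (b) and (c). By (a) and Harnack's inequality,
\begin{equation}\label{eq:harnack}
|v(\zeta)|\le\frac{C}{M(z)}=\frac{C\re z}{H(z)}\qquad\text{whenever }|\zeta-z|\le\tfrac12\re z .
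\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
Let $K$ be the accumulation set of $\varphi\circ\beta$, where $\varphi$ is a boundary chart and $\beta(t)\to\infty$. We regard functions on $\HH$ as functions on $\varphi(\HH)$ when convenient. Fix a smooth function $\theta:\mathbb{R}\to[0,1]$ that is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$.

\step{Choice of the flow}
Choose points on $\beta$ whose images accumulate at every point of $K$, and whose moduli exceed $\Lambda$ and grow by a factor of at least $\Lambda$ at each step. Inserting positive real numbers between them, we obtain a sequence $(p_n)$ to which Lemma~\ref{lem:flow} applies.

We claim that the accumulation set of $\varphi\circ\sigma$ is $K$. By (b) and \eqref{eq:shrink}, it contains $K$, and it suffices to show that $\varphi(z)\to K$ as $z\to\infty$ in $T$. For real $z$, the length--area principle gives a semicircle of radius between $z$ and $2z$ whose image is short. This semicircle meets $\beta$ and passes within bounded hyperbolic distance of $z$, so $\varphi(z)$ is close to $K$.

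Now let $z$ lie on the arc from $r_n$ to a point $p_n\in\beta$; by symmetry, assume that $x_n>0$. In the coordinate $w=2r_n/(z-ir_n)-i$ on $\HH$, this arc is the segment $[1,w(p_n)]$, and $z=\infty$ corresponds to $w=-i$. If $w(z)\le4$, then $z$ has bounded distance from $r_n$, and we are done. Otherwise, the semicircles $\{|w|=r\}$ with $w(z)/2<r<w(z)$ separate $p_n$ from $\infty$, and so meet $\beta$. They lie in $\{|z|\ge r_n/3\}$, so one of them has a short image. The claim follows as before.

\step{The weight}
We construct a holomorphic function $S$ on $W$ such that
\begin{equation}\label{eq:weight}
c\,e^{-H}\le|S|\le C\,e^{-H}\ \text{ on }\varphi(\HH),\qquad c\le|S|\le C\ \text{ elsewhere in }W.
\end{equation}
Let $G_1$ be obtained from $G$ by subtracting a polynomial in $1/(z+1)$, chosen so that $G_1$ vanishes to second order at $\pm2i$. Put $\chi_0(z):=\theta\bigl(1+4(|z|-2)/\re z\bigr)$. This function is $0$ for $|z|\le2$ and $1$ for $|z|\ge3$, so $\chi_0G_1$ extends by zero to a smooth function on $W$.

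Where $\nabla\chi_0\ne0$, the distance from $z$ to $\{\pm2i\}$ is at most $C\re z$. There we have $|G_1|\le C(\re z)^2$ and $|\nabla\chi_0|\le C/\re z$, while $\varphi^\sharp\ge c\re z$ by \eqref{eq:koebe}. So $\db(\chi_0G_1)$ is bounded in the metric of $X$, and by Lemma~\ref{lem:dbar} it equals $\db u_0$ for a bounded function $u_0$. We set $S:=\exp(u_0-\chi_0G_1)$.

\step{Approximation of the model}
Let $0<\tau<1$ be small. By \eqref{eq:harnack}, the time-$\tau$ map $f$ of $v$ is defined and holomorphic on $\{H>1/2\}$, where it satisfies $|f(z)-z|\le C\tau/M(z)\le\frac12\re z$. The constants in this step do not depend on $\tau$. Trivialize $E$ over $\varphi(\HH)$ by means of a lift $\tilde\varphi$, and set
\[ \eta:=(\tilde\varphi\circ f-\tilde\varphi,\,0),\qquad\text{so that}\qquad\Pi(s_0+\eta)=\varphi\circ f . \]
By Koebe's distortion theorem and \eqref{eq:koebe}, we have $\|\eta\|\le C\tau\varphi^\sharp/M\le C\tau$.

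The set $\{H\ge1\}$ accumulates on $\partial\HH\cup\{\infty\}$ only at points of
\[ \Xi:=\{ix_n:n\ge1\}\cup\{\infty\}. \]
Hence $A:=\varphi(\{H\ge1\})$ is closed in $W$, and $\theta(H)\eta$ extends by zero to a smooth section over $W$. In the metric of $X$,
\[ \|\db(\theta(H)\eta)\|\le C\,\|\eta\|\,|G'|/\varphi^\sharp\le C\tau . \]
This form is supported in $\{1\le H\le2\}$, where $1/S$ is bounded. So Lemma~\ref{lem:dbar} gives a solution of $\db u=\db(\theta(H)\eta)/S$ with $\|u\|\le C\tau$. The section
\[ s:=s_0+\theta(H)\eta-Su \]
is holomorphic on $W$. We fix $\tau$ so small that $\|s-s_0\|\le1/2$.

\step{Insertion of the islands}
We claim that every boundary neighborhood $\Omega$ contains a site disjoint from $A$. By \eqref{eq:weight}, $1/S$ is then bounded on this site.

Enumerate $\Xi=\{\xi_1,\xi_2,\dots\}$. By the length--area principle and compactness of $X$, there are half-disks $D_{i,m}$, shrinking to $\xi_i$ as $m\to\infty$, such that the images of their bounding semicircles converge to a single point $q_i\in X$. By Lemma~\ref{lem:sites}, there are sites $\Omega\supset O_1\supset O_2\supset\cdots$ whose defining disks have radii tending to zero, and with $q_i\notin\overline{O_i}$.

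Suppose that every $O_j$ contains a point $\varphi(z_j)\in A$. These points tend to $\partial W$, so a subsequence of $(z_j)$ tends to some $\xi_i$. Then $O_i$ meets $\varphi(D_{i,m})$ for all $m$, but misses its boundary in $W$ for large $m$. So $O_i\subset\varphi(D_{i,m})$ for all large $m$, which is absurd. This proves the claim.

Proposition~\ref{prop:islands} now yields an Ahlfors islands map $g=\Pi\circ s'$. By \eqref{eq:weight} and the Lipschitz property of $\Pi$,
\begin{equation}\label{eq:error}
\dist_X\bigl(g(\varphi(z)),\varphi(f(z))\bigr)\le Ce^{-H(z)}\qquad\text{whenever $H(z)$ is large.}
\end{equation}

\step{Existence of the Baker domain}
Write $H_t:=H(\sigma(t))$, and recall that $H_t\to\infty$. By \eqref{eq:harnack}, for large $t$ the solution $\sigma$ extends holomorphically to the disk of radius $5$ about $t$. It maps this disk into a hyperbolic disk of radius $o(1)$, on which $H=(1+o(1))H_t$ by Harnack's inequality. Cauchy's estimate and \eqref{eq:harnack} give $\sigma''/\sigma'=v'(\sigma)=o(1)$ there. So $\sigma$ is univalent on this disk, and $\sigma'=(1+o(1))\sigma'(t)$. By \eqref{eq:koebe} and (c), the derivative of $\varphi\circ\sigma$ on the disk has size at least $cH_t^{-9}$ in the metric of $X$.

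Let $\zeta\in\C$ with $\re\zeta=t$ and $|\im\zeta|\le2$. Then $f(\sigma(\zeta))=\sigma(\zeta+\tau)$. By \eqref{eq:error} and Koebe's one-quarter theorem, applied to $\tilde\varphi\circ\sigma$, we can write
\[ g(\varphi(\sigma(\zeta)))=\varphi\bigl(\sigma(\zeta+\tau+\eps(\zeta))\bigr), \]
where, for large $t$,
\[ |\eps(\zeta)|\le CH_t^9e^{-H(\sigma(\zeta))}\le\min_{t\le t'\le t+1}e^{-H_{t'}/2}\le\tau/2 . \]
Suppose that this holds for $t\ge t_0$. By (d), we may also assume that $\int_{t_0}^\infty e^{-H_t/2}dt<\tau/2$.

Let $\zeta_0$ lie in $\Sigma:=\{\re\zeta>t_0,\ |\im\zeta|<1\}$, and set $\zeta_{j+1}:=\zeta_j+\tau+\eps(\zeta_j)$. As long as $|\im\zeta_j|\le2$, the real part increases by between $\tau/2$ and $3\tau/2$ at each step. Therefore
\[ \sum_j|\eps(\zeta_j)|\le\frac2\tau\int_{t_0}^\infty e^{-H_t/2}\,dt<1 . \]
By induction, $|\im\zeta_j|<2$ for all $j$, and $\re\zeta_j\to\infty$.

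Thus all iterates of $g$ are defined on the domain $\varphi(\sigma(\Sigma))$, and they tend to $\partial W$. This domain meets its image under $g$, so it lies in a Baker domain $U$. The orbit $\varphi(\sigma(\zeta_j))$ and the curve $\varphi\circ\sigma$ lie within bounded hyperbolic distance of each other. By \eqref{eq:shrink}, $\omega(U)=K$.
\end{proof}

\section{Convergence to a prime end}

The following result holds for every domain $W\subsetneq X$. Its proof is a variant of Koebe's lemma on arcs tending to the boundary.

\begin{prop}[Invariant curves converge]\label{prop:converge}
Let $\alpha$ be an invariant curve in a Baker domain of $g:W\to X$, and let $\varphi$ be a boundary chart. If $\alpha$ contains points $\varphi(z_j)$ with $z_j\to\infty$, then $\alpha(t)\in\varphi(\HH)$ for large $t$, and $\varphi^{-1}(\alpha(t))\to\infty$.
\end{prop}
\begin{proof}
Otherwise, there is $R>1$ such that $\alpha$ contains arbitrarily late subarcs $\varphi(\alpha_j)$, where $\alpha_j$ joins the two semicircles bounding $\{R\le|z|\le2R\}\cap\HH$ within this set. Since $\alpha\to\partial W$, the arcs $\alpha_j$ tend uniformly to the imaginary axis. Passing to a subsequence, we may assume that they lie in, say, the upper half plane. Then, for every $x\in(R,2R)$, they meet the line $\{\im z=x\}$ for large $j$, at points tending to $ix$.

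Let $\tilde\varphi,\tilde g:\HH\to\D$ be lifts of $\varphi$ and $g\circ\varphi$. By \eqref{eq:steps} and connectedness of $\alpha_j$, there are $L_j\in\Gamma$ with
\[ \sup_{\alpha_j}\dist_\D(\tilde g,L_j\circ\tilde\varphi)\to0 . \]
A subsequence of $(L_j)$ converges locally uniformly in $\D$ to a map $L$, which is either an element of $\Gamma$ or a constant of modulus one.

Since $\varphi$ has finite area, the image of the segment $(ix,ix+1]$ has finite length for almost every $x$. So $\tilde\varphi$ has a limit \emph{inside} $\D$ along almost every such segment. By Fatou's theorem, $\tilde g$ also has a limit along almost every one. Hence the bounded function $\tilde g-L\circ\tilde\varphi$ has boundary value zero almost everywhere on $(iR,2iR)$, and vanishes identically. As $|\tilde g|<1$, we must have $L\in\Gamma$. So $g$ is the identity, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(c)]
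The isolated component $Q$ containing $\omega(U)$ is nondegenerate, since $W$ is admissible. An invariant curve $\alpha\subset U$ tends to $Q$, and hence accumulates at some point of the border of $X\setminus Q$. Apply Proposition~\ref{prop:converge} to a boundary chart in which this point corresponds to $\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:exotic}]
If $\partial W$ has an isolated point, then there is no Ahlfors islands map $W\to X$. Otherwise $W$ is admissible, every component of $X\setminus W$ is isolated, and every prime end is free. Since $\omega(U)$ is connected, the theorem follows from Theorem~\ref{thm:general}.

The accumulation set of a curve converging to a prime end lies in the impression of that prime end, and equals it for a suitable curve. By the Carath\'eodory--Torhorst theorem, all impressions are points if and only if $\partial W$ is locally connected. (See \cite[Chapter~17]{M}; the proof by short crosscuts is local and applies on $X$.) The corollary follows.
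\end{proof}

\section{Non-isolated boundary components}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
We use $\pi$ as a coordinate $z$ near $p:=\pi(0)$. Let $\ell$ be the length of the shortest closed geodesic on $X$. Choose $L\ge16$ and $R>0$ such that $\pi$ is injective on $\{|z|<LR\}$, and such that the circle $\{|z|=R\}$ has hyperbolic length less than $\ell$ in $\{R/L<|z|<LR\}$. Set $\Delta:=\{|z|<R\}$.

\step{Definition of the domains}
For $k\ge2$, let $r_k:=10^{-k}R/L$ and $\delta_k:=r_k^k$. Enumerate as $a_1,a_2,\dots$ all points that, for some $k$, belong to
\[ \delta_k\bigl(\tfrac{1+i}2+\Z[i]\bigr)\cap\{r_k/4\le|z|\le2r_k\}. \]
Let $h\ge0$ be a sum of positive multiples of the Green's functions of $\Delta$ with poles at the $a_j$, with coefficients so small that $h\le1/10$ on $\{|z|=R/2\}$. Choose closed disks $D_j$ about $a_j$ so small that the following hold.
\begin{itemize}
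\item The disks are disjoint and miss the real axis, and disks belonging to different values of $k$ are separated by circles about $0$.
\item $h(z)\ge\log(R/|z|)$ on each $D_j$.
\item In $W_2:=X\setminus(\{p\}\cup\bigcup_jD_j)$, some small loop around each $D_j$ has hyperbolic length less than $\ell$.
\end{itemize}
For each $k$, the corresponding disks miss a sector about the positive real axis. Widening these sectors, we obtain a homeomorphism of $X$ that is the identity outside $\Delta$, preserves $|z|$ in $\Delta$, and moves every $D_j$ into $\{\re z<0\}$. Let $W_1$ be the image of $W_2$. Both domains are admissible.

\step{There is a Baker domain in $W_1$}
Fix an interior point of $X\setminus W_1$. By the Riemann--Roch theorem, there are a meromorphic function $S\not\equiv0$ and a meromorphic section $e$ of $E$, with poles only at this point, such that $S=O(z^2)$ and $e=(-z,0)+O(z^2)$ at $p$. Let $A:=\{\re z>0,\ |z|<R/2\}$, and let $s:=s_0+\tau e$ with $\tau>0$ small. As $\overline A\cap\partial W_1=\{p\}$, Lemma~\ref{lem:sites} shows that Proposition~\ref{prop:islands} applies.

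The resulting map satisfies $g(z)=(1-\tau)z+O(z^2)$ as $z\to0$ in $A$. So, within $A$, the modulus decreases geometrically along orbits near $0$, and the changes of argument are summable. Hence all orbits starting near $0$ in $\{|\arg z|<\pi/4\}$ stay in $A$ and tend to $p$, and $g$ has the required Baker domain.

\step{There is no such Baker domain in $W_2$}
Suppose that $g:W_2\to X$ has a Baker domain with an invariant curve $\alpha$ tending to $p$. The circle $\{|z|=R\}$ and the small loops around the $D_j$ normally generate the fundamental group of $W_2\cap\Delta$. By Pick's theorem, their images are shorter than $\ell$, and so are contractible. Hence $g$ has a lift $\tilde g:W_2\cap\Delta\to\D$, which we may choose so that $\tilde g(z)\to0$ along $\alpha$.

For large $k$, let $\alpha_k$ be a subarc of $\alpha$ that crosses $\{r_k/2\le|z|\le r_k\}$ within this annulus. Comparing with the plane punctured at two adjacent points $a_j$, we see that the hyperbolic density of $W_2$ is at least $c/\delta_k$ on $\{r_k/3\le|z|\le3r_k/2\}$. Since $\dist_{W_2}(z,g(z))$ is bounded on $\alpha$, we get $|\tilde g(z)-z|\le C\delta_k$ on $\alpha_k$. Thus the subharmonic function $u:=\log(|\tilde g(z)-z|/2)$ is negative on $W_2\cap\Delta$, and
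\[ u\le-m_k\ \text{ on }\alpha_k,\qquad\text{where }m_k:=k\log(1/r_k)-C . \]

Put $l_k:=\log(R/r_k)$, and let $\omega_k$ be the harmonic measure of $\alpha_k$ in $\Delta\setminus\alpha_k$. By the maximum principle, $\omega_k(z)\le\log(R/|z|)/l_k$. In particular, $\omega_k\le h/l_k$ on each $D_j$. The logarithmic capacity of $\alpha_k$ is at least $r_k/8$. So the Green potential in $\Delta$ of its logarithmic equilibrium measure is at most $\log(16R/r_k)\le2l_k$, and it is at least $\log(3/2)$ on $\{|z|=R/2\}$. Hence $\omega_k\ge1/(5l_k)$ on this circle.

The function $u+m_k(\omega_k-h/l_k)$ is subharmonic and bounded above on $(W_2\cap\Delta)\setminus\alpha_k$. Its boundary values are at most $0$, except possibly at the single point $p$. So it is nonpositive, and
\[ u\le-\frac{m_k}{10\,l_k}\to-\infty\qquad\text{on }\{|z|=R/2\}. \]
Therefore $g$ is the identity, a contradiction.
\end{proof}

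\section{Proof of Lemma \ref{lem:flow}}\label{sec:flow}

We shall take $v=1/\Phi'$, where $\Phi$ is a multivalued function whose imaginary part $\Psi$ is single-valued. The trajectories of $v$ then lie in level sets of $\Psi$, which we locate by sign considerations.

\step{One excursion}
The M\"obius transformation
\[ w=w(z):=\frac2{z-i}-i \]
maps $\HH$ onto itself, and takes $0,\infty,-i,1,i$ to $i,-i,0,1,\infty$. It maps the unit semicircle to $(0,\infty)$, and $|w(ix)|>1$ exactly when $x>0$. For $y\ge2$, define
\[ \psi_y(z):=y\re w+y\bigl(y+\tfrac12\bigr)\log\frac{|y-w|}{|y-i|},\qquad q_y(z):=\frac i2\cdot\frac{(w+i)^2(w+\frac12)}{1-w/y}. \]
Since $dw/dz=-(w+i)^2/2$, the function $\psi_y$ is the imaginary part of a multivalued primitive of $q_y$. It vanishes at $z=0$ and $z=\infty$, and $\psi_y(ix)$ has the sign of $x$ for $x\ne0,1$. All constants below are independent of $y$.

As $|w+i|=2/|z-i|$ and $|1-w/y|\le4|w+\frac12|$, we have
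\begin{equation}\label{eq:qlower}
|q_y(z)|\ge\tfrac12|z-i|^{-2}\qquad(z\in\HH).
\end{equation}
If $|z|\le1/4$ or $|z|\ge4$, then $|w|\le5/3$, and so
\begin{equation}\label{eq:far}
|q_y(z)|\le C\min(1,|z|^{-2}),\qquad|\psi_y(z)|\le C\min(|z|,|z|^{-1}).
\end{equation}
Uniformly in $y$, we have
\[ q_y(z)\to\frac{2-i}{1-i/y}\quad(z\to0),\qquad z^2q_y(z)\to\frac{2+i}{1+i/y}\quad(z\to\infty). \]
Both limits have arguments of modulus at most $\arctan\frac12<\pi/6$. Hence there is $\rho>1$ such that $|\arg(z^{1/2}q_y(z))|\le11\pi/12$ for all $z\in\HH$ with $|z|\notin[1/\rho,\rho]$. By \eqref{eq:qlower}, we can fix $\kappa\in(0,1/10)$ such that $\kappa|z|^{-1/2}\le|q_y(z)|/2$ for all other $z\in\HH$. Since $\cos(11\pi/24)>1/8$, it follows that
\begin{equation}\label{eq:nocancel}
|\kappa z^{-1/2}+q_y(z)|\ge\tfrac18\bigl(\kappa|z|^{-1/2}+|q_y(z)|\bigr)\qquad(z\in\HH).
\end{equation}

We claim that the set
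\[ Z_y:=\bigl\{z\in\HH:\ |2\kappa\im z^{1/2}+\psi_y(z)|\le\kappa|z|^{1/2}\bigr\} \]
has the following properties.
\begin{enumerate}
\item[(i)] It contains no point with $w\in(0,y)$, and no point with $|w-y|\le y/10$.
\item[(ii)] It lies within hyperbolic distance $C$ of $T_y:=(0,\infty)\cup w^{-1}([1,y])$.
\end{enumerate}

To prove (i), note that $|\psi_y|\le3\kappa|z|^{1/2}$ on $Z_y$. If $w\in(0,y)$, then $|z|=1$, and the inequality $\log(1-w/y)\le-w/y$ gives
\[ \psi_y\le-\tfrac12y^2\log(1+y^{-2})\le-\tfrac12\log2<-3\kappa . \]
If $|w-y|\le y/10$, then $|z|\le4$ and $\psi_y\le y^2(1.1-\log10)<-6\kappa$.

Suppose that (ii) fails. Then there are points $z_j\in Z_{y_j}$ whose distances from $T_{y_j}$ tend to infinity, and we may assume that they converge to a point of $\partial\HH\cup\{\infty\}$. In each case $|\arg z_j|\to\pi/2$, so $|2\kappa\im z_j^{1/2}|/|z_j|^{1/2}\to\sqrt2\kappa$. To reach a contradiction, it suffices to show that $\psi_{y_j}(z_j)$ has the sign of $\im z_j$, up to an error $o(|z_j|^{1/2})$.

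If the limit is $0$ or $\infty$, this follows from \eqref{eq:far}. If it is $ix$ with $x\ne0,1$, it follows from the sign of $\psi_y(ix)$, since $q_y$ is bounded near $ix$ uniformly in $y$. Finally, let $z_j\to i$, so that $w_j:=w(z_j)\to\infty$. If $|w_j|\ge3y_j$, then $|y_j-w_j|\ge|y_j-i|$ and $\psi_{y_j}(z_j)\ge0$. So we may assume that $|w_j|\le3y_j$. As the distance from $w_j$ to $[1,y_j]$ tends to infinity, we then have $\re w_j/|w_j|\to0$. With $F(u):=\log|1-u|+\re u$, we have
\[ \psi_y\ge y\bigl(y+\tfrac12\bigr)F(w/y)-\tfrac12\re w-1 . \]
Now $F(u)=-\frac12\re u^2+O(|u|^3)$ at $0$, and $F(it)=\frac12\log(1+t^2)$ for real $t$. By compactness, $F(u)\ge c|u|^2$ whenever $|u|\le3$ and $|\re u|/|u|$ is small enough. Hence $\psi_{y_j}(z_j)\ge c|w_j|^2-|w_j|-1>0$ for large $j$. This proves (ii).

\step{Superposition}
If $x_n>0$, set
\[ y_n:=\max\bigl(2,w(p_n/r_n)\bigr),\quad\Psi_n(z):=r_n^{1/2}\psi_{y_n}(z/r_n),\quad Q_n(z):=r_n^{-1/2}q_{y_n}(z/r_n). \]
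If $x_n<0$, make these definitions with $\overline{p_n}$ in place of $p_n$, and then replace $\Psi_n(z)$ by $-\Psi_n(\bar z)$ and $Q_n(z)$ by $\overline{Q_n(\bar z)}$. Below we argue as if $x_n>0$; the other case follows by this reflection. Define
\[ \Psi(z):=2\kappa\im z^{1/2}+\sum_{n\ge1}\Psi_n(z),\qquad\Phi'(z):=\kappa z^{-1/2}+\sum_{n\ge1}Q_n(z). \]

Given $z\in\HH$, let $n\ge1$ minimize $|\log(|z|/r_n)|$. For $m\ne n$, either $|z|/r_m$ or its reciprocal is at least $\Lambda^{|m-n|-1/2}\ge4$. So \eqref{eq:far} gives
\begin{equation}\label{eq:others}
\sum_{m\ne n}|\Psi_m(z)|\le C\Lambda^{-1/4}|z|^{1/2},\qquad\sum_{m\ne n}|Q_m(z)|\le C\Lambda^{-1/4}|z|^{-1/2},
\end{equation}
with an absolute constant $C$. Similarly, the full sums are $O(\Lambda^{-1/2})$ on $\{|z|=1\}$. We fix $\Lambda$ so large that the following hold.
\begin{itemize}
\item The first sum in \eqref{eq:others} is at most $\kappa|z|^{1/2}/2$.
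\item $|\Phi'|\ge\frac1{16}\bigl(\kappa|z|^{-1/2}+\sum_m|Q_m|\bigr)$ on $\HH$. This is possible by \eqref{eq:nocancel}.
\item On the unit semicircle, $\re(z\Phi'(z))>0$, and $\Psi$ takes every value in $[-\kappa/2,\kappa/2]$.
\end{itemize}
From now on, constants may depend on $\Lambda$. The function $v:=1/\Phi'$ is holomorphic on $\HH$, and $|v|\le C|z|^{1/2}$. By \eqref{eq:qlower}, we have $\sum_m|Q_m|\ge M/2$, which proves (a).

\step{The trajectory}
Let $Z:=\{z\in\HH:|z|\ge1,\ |\Psi(z)|\le\kappa/2\}$. If $z\in Z$ and $n$ is as above, then $z/r_n\in Z_{y_n}$. So, by (ii), $Z$ lies within bounded hyperbolic distance of $T$. In particular, $Z\cap\{|z|\le R\}$ is compact for every $R$, and $v\ne0$ on $Z$ by (i).

Since $|z|$ is comparable to $r_n$, the point $w=w(z/r_n)$ lies within bounded hyperbolic distance of $[1,y_n]$. Hence $\re w\ge c|w|$ and $|w|\ge c$, and by (i) also $|1-w/y_n|\ge1/10$. We conclude that
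\[ H(z)\ge\tfrac12r_n^{1/2}\re w\ge c\,r_n^{1/2}|w|,\qquad N(z)\le Cr_n|w|,\qquad|\Phi'(z)|\le C|w|^3 . \]
Thus the inequalities in (c) hold throughout $Z$.

For $|s|\le\kappa/2$, let $\sigma_s$ be the trajectory of $v$ that starts at a point of the unit semicircle where $\Psi=s$. The field $v$ points outwards along this semicircle, and $\Psi$ is constant on trajectories. So $\sigma_s$ stays in $Z$, is defined for all $t\ge0$, and never returns to the semicircle. In particular it is not periodic, and hence is injective. Near each of its points in $Z$, the set $\{\Psi=s\}$ is a single arc of a trajectory. So $\sigma_s$ has no accumulation point in $Z$, and tends to $\infty$.

Consequently $\sigma_s$ meets each circle $\{|z|=r_n\}$. At a point of intersection, $w=w(z/r_n)$ is real, with $w>y_n$ by (i) and $w\le Cy_n$ by (ii). This point is therefore within bounded hyperbolic distance of $p_n$. So every $\sigma_s$ satisfies (b) and (c).

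Finally, we have $dt=|\Phi'|\,|dz|$ along trajectories, and $|\nabla\Psi|=|\Phi'|$. On $Z$, the inequalities in (c) give $e^{-H/2}|\Phi'|^2\le CH^{-6}\le C|z|^{-3}$. By the coarea formula,
\[ \int_{-\kappa/2}^{\kappa/2}\int_0^\infty e^{-H(\sigma_s(t))/2}\,dt\,ds\le\iint_Ze^{-H/2}|\Phi'|^2\le C\iint_{|z|\ge1}|z|^{-3}<\infty . \]
Hence $\sigma:=\sigma_s$ also satisfies (d) for almost every $s$. \qed

\end{document}
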